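\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title{Saari's Conjecture Holds Generically by Taylor's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rigidly rotating solution of the planar $N$-body problem has constant moment
of inertia, and Saari conjectured that no other solution does. Schmah and Stoica
showed that statements of this kind hold for generic functions, vector fields,
Hamiltonians and potentials, using three versions of jet transversality. We
derive all of their genericity theorems from one short lemma, which is Taylor's
formula for a polynomial in one variable. No jet spaces or rank computations are
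needed. The same argument proves the conjecture for generic $SO(2)$-invariant
potentials, a case that they left open.
\end{abstract}

\maketitle

\section{Introduction}

Consider $N$ positive point masses $m_i$ at positions $\mathbf{q}_i$ in the
plane, with centre of mass at the origin, moving according to
\[
m_i\ddot{\mathbf{q}}_i=-\frac{\partial V}{\partial\mathbf{q}_i}.
\]
Newtonian gravitation corresponds to $V=-\sum_{i<j}m_im_j/r_{ij}$, where
$r_{ij}=\|\mathbf{q}_i-\mathbf{q}_j\|$. A solution is a \emph{relative
equilibrium} if the whole configuration turns rigidly and uniformly about the
origin. Such a motion preserves the \emph{moment of inertia}
\[
I=\sum_{i=1}^N m_i\|\mathbf{q}_i\|^2,
\]
and D. Saari proposed that this property characterises it.
\begin{quote}
\textbf{Saari's Conjecture} \cite{Saa70}. For the Newtonian potential, a planar
solution with constant $I$ must be a relative equilibrium.
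\end{quote}

C. McCord \cite{McC04} settled the case of three equal masses, R. Moeckel
\cite{Moe05} that of three arbitrary masses, and F. Diacu, E. P\'erez-Chavela and
M. Santoprete \cite{DPS05} the collinear case. A recent preprint of A. Mitra and
P. M. Cao \cite{MC26} treats four equal masses. (The preprint \cite{Tib22}
announces a general proof, which we have not checked and do not use.) G. Roberts
\cite{Rob06} found counterexamples with a negative mass, and with the
inverse-square potential.

T. Schmah and C. Stoica \cite{SS07} asked instead what happens typically. They
replaced Newton's equations by a vector field $X$ and the inertia by a function
$F$, and considered the statement ``every solution of $X$ that conserves $F$ is
an equilibrium'', with relative equilibria allowed when there is a symmetry. They
proved it for any $X$ and generic $F$. For any $F$ whose critical points lie in a
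hypersurface, they proved it for generic vector fields, for generic Hamiltonians,
and for generic potentials. In each case they compute the leading terms of the
time derivatives of $F$, show that the vanishing of these derivatives defines a
submanifold of high codimension in a jet space, and apply a transversality
theorem. Vector fields and potentials each require their own version of that
theorem, together with a globalisation lemma. Related transversality arguments
occur in work on generic observability \cite{Aey81,Tak81} and on generic pairs of
Hamiltonians \cite{Man13}, but we know of no other proof of the results of
\cite{SS07}.

We give a short proof of these results, under the same hypotheses. The tools are
in Section~\ref{sectpoly}. Section~\ref{sectF} treats generic functions
(Theorems~\ref{genF} and~\ref{genFsym}), and Section~\ref{sectX} treats generic
vector fields (Theorems~\ref{genX} and~\ref{genXsym}), Hamiltonians
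(Theorem~\ref{genH}) and potentials (Theorem~\ref{genV}). These are Theorems 3.1,
3.3, 4.1, 4.3, 4.5 and 4.6 in the arXiv version of \cite{SS07}. The proof for
potentials also applies in the presence of symmetry (Theorem~\ref{genVsym}),
which answers a question raised there.

Here is the idea. On an $n$-dimensional phase space, fix a function $u$ and a
vector field $Y$ with $YF\neq0$, and perturb $X$ to
\[
X+\varphi(u)\,Y,
\]
where $\varphi$ is a polynomial of degree at most $n$ in \emph{one} variable.
Along a solution that conserves $F$ we have $XF+\varphi(u)\,YF=0$, so that
$\varphi(u)$ agrees with $g=-XF/YF$. The solution is therefore also a solution of
$X+gY$, \emph{a vector field that does not depend on $\varphi$}. If $u$ varies
along it, we can read off $\varphi$ by plotting $g$ against $u$. Thus the initial
point determines the polynomial. Since the point has $n$ coordinates and the
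polynomial has $n+1$ coefficients, almost no polynomial occurs.

The passage from $X+\varphi(u)Y$ to $X+gY$ is a familiar device. It is the
elimination of a constraint force in mechanics, and it underlies the ``equivalent
control'' \cite{Utk77} and the ``zero dynamics'' \cite{Isi95} of control theory.
Combining polynomial perturbations with Sard's theorem is also standard
\cite{H76}, and the plan of imposing $n+1$ conditions on time derivatives comes
from \cite{SS07}. Our contribution is the observation that, after the
elimination, these conditions can be solved explicitly for $\varphi$.

\section{Polynomial perturbations}\label{sectpoly}

Manifolds are finite-dimensional, second countable and without boundary, and
functions and vector fields are $C^\infty$. We write $Xf=df(X)$. A \emph{solution}
is an integral curve defined on any open interval, so that a subarc of a solution
is again a solution. A property is \emph{generic} if it holds on a
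\emph{residual} set, that is, one containing a countable intersection of open
dense sets. Countably many generic properties therefore hold simultaneously on a
residual set.

As in \cite{SS07}, spaces of functions, vector fields and other sections of vector
bundles carry the strong (Whitney) $C^\infty$ topology, in which residual sets are
dense \cite{H76}. We use two immediate consequences of its definition. It is at
least as fine as the \emph{weak} topology of uniform convergence of each
derivative on compact sets; and the map $c\mapsto\sigma+\sum c_i\sigma_i$ is
continuous on $\R^k$ if $\sigma_1,\dots,\sigma_k$ have compact support. We also use
Sard's theorem \cite{H76}: the critical values of a smooth map $M\to\R^k$ form a
null set. In particular the whole image is null if $\dim M<k$.

For a function $h$ and a vector field $X$ on an $n$-dimensional manifold, put
\[
Z(h,X)=\{z: h(z)=Xh(z)=\dots=X^nh(z)=0\}.
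\]
Any solution of $X$ that conserves a function $f$ lies in $Z(Xf,X)$.

\begin{lemma}\label{ideal}
The set $Z(h,X)$ is unchanged if $h$ or $X$ is multiplied by a nowhere vanishing
function, or if $X$ is replaced by $X+hY$ for some vector field $Y$.
\end{lemma}

\begin{proof}
Let $J_0$ be the ideal of smooth functions generated by $h$, and let $J_{k+1}$ be
the ideal generated by $J_k$ and $\{X\psi:\psi\in J_k\}$. By the Leibniz rule,
$J_k$ is generated by $h,Xh,\dots,X^kh$, so $Z(h,X)$ is the zero set of $J_n$.
Rescaling $h$ does not change $J_0$, and rescaling $X$ does not change the step
from $J_k$ to $J_{k+1}$. Nor does adding $hY$ to $X$, since
$h\,Y\psi\in J_0\subseteq J_k$.
\end{proof}

Let $\mathcal{P}_n\cong\R^{n+1}$ be the space of real polynomials in one variable
of degree at most $n$. The following lemma is the heart of the paper.

\begin{lemma}[Taylor lemma]\label{taylor}
Let $X,Y$ be vector fields and $g,u$ functions on an $n$-dimensional manifold, and
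put $X_\varphi=X+\varphi(u)Y$. For almost every $\varphi\in\mathcal{P}_n$, the
function $X_\varphi u$ vanishes on $Z(\varphi(u)-g,X_\varphi)$.
\end{lemma}

\begin{proof}
Let $W=X+gY$. On the open set $U=\{Wu\ne0\}$ let $D=W/(Wu)$, so that $Du=1$, and
define a smooth map $T:U\to\mathcal{P}_n$ by
\[
T(z)(s)=\sum_{k=0}^n\frac{(D^kg)(z)}{k!}\,\bigl(s-u(z)\bigr)^k .
\]
None of this involves $\varphi$, and $T(U)$ is null because
$\dim U<\dim\mathcal{P}_n$.

Now let $h=\varphi(u)-g$, so that $X_\varphi=W+hY$. Suppose that
$z\in Z(h,X_\varphi)$ and $X_\varphi u(z)\neq0$. Since $h(z)=0$ we have $z\in U$,
and Lemma~\ref{ideal}, applied on $U$, gives $z\in Z(h,D)$. As $Du=1$, this says
that
\[
\varphi^{(k)}(u(z))=(D^kg)(z),\qquad k=0,\dots,n.
\]
By Taylor's formula, $\varphi=T(z)$. So $\varphi$ lies in the null set $T(U)$.
\end{proof}

\begin{corollary}\label{ae}
With $X_\varphi$ as above, let $f$ be any function. For almost every
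$\varphi\in\mathcal{P}_n$, the product $(X_\varphi u)(Yf)$ vanishes on
$Z(X_\varphi f,X_\varphi)$.
\end{corollary}

\begin{proof}
On the open set $\{Yf\ne0\}$ we have $X_\varphi f=(\varphi(u)-g)\,Yf$, where
$g=-Xf/Yf$. Apply Lemmas~\ref{ideal} and~\ref{taylor} on that set.
\end{proof}

We now pass from ``almost every'' to ``generic''.

\begin{theorem}[Genericity criterion]\label{crit}
Let $f,u$ be functions and $Y$ a vector field on an $n$-dimensional manifold $P$.
Let $X_a$ be a vector field on $P$ depending continuously, for the weak topology,
on a point $a$ of a topological space $\mathcal{A}$. Suppose that for each $a$
there is a continuous map $\mathcal{P}_n\to\mathcal{A}$,
$\varphi\mapsto a_\varphi$, with
\[
a_0=a,\qquad X_{a_\varphi}=X_a+\varphi(u)Y.
\]
Then, for generic $a$, we have $(X_au)(Yf)=0$ along every solution of $X_a$ that
conserves $f$.
\end{theorem}

\begin{proof}
Write $P$ as an increasing union of compact sets $K_m$. Let $\mathcal{B}_m$ be the
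set of $a$ for which some $z\in K_m$ satisfies
\[
z\in Z(X_af,X_a),\qquad |X_au(z)\,Yf(z)|\ge1/m.
\]
These are closed conditions on $(a,z)$ and $K_m$ is compact, so $\mathcal{B}_m$ is
closed. For any $a$, Corollary~\ref{ae} gives arbitrarily small $\varphi$ with
$a_\varphi\notin\mathcal{B}_m$, so $\mathcal{B}_m$ has empty interior. Every $a$
outside $\bigcup_m\mathcal{B}_m$ has the stated property.
\end{proof}

For $\varphi\in\mathcal{P}_n$ we write $\Phi(s)=\int_0^s\varphi$. If $u$ has
compact support, then $\varphi\mapsto H+\Phi(u)$ is strongly continuous for every
function $H$, because $\Phi$ has no constant term.

On each manifold $M$ we fix a countable set $\mathcal{U}(M)$ of compactly supported
functions whose differentials are dense in every cotangent space. For instance,
take the rational linear combinations of cut-off coordinate functions, from
countably many charts in which the open sets where the cut-offs equal $1$ cover
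$M$. By density,
\begin{equation}\label{test}
\text{for all nonzero $v,w\in T_xM$, some $u\in\mathcal{U}(M)$ has }
du(v)\,du(w)\ne0 .
\end{equation}

Finally, we recall a classical fact and its proof.

\begin{lemma}\label{isol}
A generic vector field has isolated zeros, and a generic function has isolated
critical points.
\end{lemma}

\begin{proof}
Let $K$ be a compact subset of a chart with coordinates $x$, and let $\chi$ be a
function with compact support in the chart, equal to $1$ near $K$. The condition
that all zeros of $X$ in $K$ be nondegenerate is open. It is dense by Sard's
theorem, since $X-\chi c$ satisfies it whenever $c$ is a regular value of $X$ in
the chart. For the critical points of a function $H$, use $H-\chi\,c\cdot x$, with
$c$ a regular value of $\partial H/\partial x$. Countably many such sets $K$ cover
the manifold.
\end{proof}

\section{A fixed vector field conserves no generic function}\label{sectF}

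When the vector field is fixed, only the case $Y=0$ of the Taylor lemma is needed.

\begin{theorem}\label{genF}
Let $X$ be a vector field on a manifold $P$. For generic $F\in C^\infty(P,\R)$,
every solution of $X$ that conserves $F$ is an equilibrium.
\end{theorem}

\begin{proof}
Let $u\in\mathcal{U}(P)$ and let $K$ be a compact subset of $\{Xu\ne0\}$. The set
$\mathcal{O}_K$ of functions $F$ with $Z(XF,X)\cap K=\emptyset$ is open. For any
$F$, on $\{Xu\neq0\}$ we have
\[
X(F+\Phi(u))=(\varphi(u)-g)\,Xu,\qquad g=-XF/Xu .
\]
By Lemmas~\ref{ideal} and~\ref{taylor}, with $Y=0$, the function $F+\Phi(u)$ lies
in $\mathcal{O}_K$ for almost every $\varphi$. Hence $\mathcal{O}_K$ is dense. By
\eqref{test}, countably many such sets $K$ cover $\{X\ne0\}$. So for generic $F$
the set $Z(XF,X)$ consists of zeros of $X$.
\end{proof}

\begin{remark}
Just before the corresponding theorem, it is asserted in \cite{SS07} that the
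residual set may be taken open. This is true if $X$ has no zeros, as in the
$N$-body problem: our residual set is then defined by
$\sum_{k=1}^{n+1}(X^kF)^2>0$, a strongly open condition. It is not true in
general. Let $p_1,p_2,\dots$ list each nonconstant rational polynomial on $\R^2$
infinitely often, and let $\chi_j$ be bump functions on disjoint discs converging
to the origin, with amplitudes so small that
$X=\sum_j\chi_j\,(\partial_yp_j,-\partial_xp_j)$ is smooth. A function that equals
some $p_j$ near the origin is conserved along a non-equilibrium solution, and such
functions are dense by the Weierstrass approximation theorem.
\end{remark}

Suppose now that a Lie group $G$ acts smoothly, freely and properly on $P$. As in
\cite{SS07}, the space of invariant functions is identified with
$C^\infty(P/G,\R)$. An invariant vector field $X$ induces a vector field $\bar X$
on $P/G$, and the \emph{relative equilibria} of $X$ are the solutions that project
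to equilibria of $\bar X$. Theorem~\ref{genF}, applied to $\bar X$, reads as
follows.

\begin{theorem}\label{genFsym}
Let $G$ act freely and properly on $P$, and let $X$ be a $G$-invariant vector
field. For generic $G$-invariant $F$, every solution of $X$ that conserves $F$ is a
relative equilibrium. \qed
\end{theorem}

\section{A fixed function is conserved by no generic vector field}\label{sectX}

We now fix $F$ and vary the dynamics. Call $F$ \emph{admissible} if its critical
points are contained in a codimension-$1$ submanifold $\Sigma$. When a group $G$
acts, call $F$ \emph{$G$-admissible} if moreover $F$ and $\Sigma$ are invariant.
We deal with the critical points as in \cite{SS07}, by using local equations for
$\Sigma$.

\begin{lemma}\label{arc}
Let $F$ be an admissible function on $M$. There is a countable set
$\mathcal{F}\subset C^\infty(M,\R)$ such that every nonconstant smooth curve
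conserving $F$ has a subarc, with nowhere vanishing velocity, along which some
$f\in\mathcal{F}$ is constant and $df\neq0$.
\end{lemma}

\begin{proof}
Cover $\Sigma$ by countably many open sets $O_i$, each with a function
$f_i\in C^\infty(M,\R)$ that vanishes on $\Sigma\cap O_i$ and has no critical point
in $O_i$. Let $\mathcal{F}$ consist of $F$ and the $f_i$. Take a subarc with
nowhere vanishing velocity. If it meets a regular point of $F$, shorten it and use
$f=F$. Otherwise it lies in $\Sigma$; shorten it to lie in some $O_i$ and use
$f=f_i$.
\end{proof}

In each of the main proofs below we apply Theorem~\ref{crit} to the countably many
pairs $(f,u)\in\mathcal{F}\times\mathcal{U}(M)$. All that changes is the choice of
$Y$.

\begin{theorem}\label{genX}
Let $F$ be an admissible function on $P$. For a generic vector field $X$ on $P$,
every solution that conserves $F$ is an equilibrium, and the equilibria are
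isolated.
\end{theorem}

\begin{proof}
Choose a Riemannian metric on $P$. For $u\in\mathcal{U}(P)$ the field $Y=\grad u$
has compact support, so $\varphi\mapsto X+\varphi(u)Y$ is continuous. Also
$Yf=du(\grad f)$. By Theorem~\ref{crit}, a generic $X$ has the following property:
for all $f\in\mathcal{F}$ and $u\in\mathcal{U}(P)$,
\[
du(\dot\gamma)\,du(\grad f)=0
\]
along every solution $\gamma$ that conserves $f$. If a non-equilibrium solution
conserved $F$, Lemma~\ref{arc} would give such $\gamma$ and $f$ with $\dot\gamma$
and $\grad f$ both nonzero, contradicting \eqref{test}. The last assertion is
Lemma~\ref{isol}.
\end{proof}

For a free and proper action, the invariant vector fields are the sections of the
vector bundle $TP/G\to P/G$, and we give them the strong topology as such.

\begin{theorem}\label{genXsym}
Let $G$ act freely and properly on $P$, and let $F$ be $G$-admissible. For a
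generic $G$-invariant vector field, every solution that conserves $F$ is a relative
equilibrium, and the relative equilibria project to isolated points of $P/G$.
\end{theorem}

\begin{proof}
The function induced by $F$ on $P/G$ has its critical points in the hypersurface
$\Sigma/G$, so Theorem~\ref{genX} applies to it. Splitting the bundle surjection
$TP/G\to T(P/G)$ exhibits $X\mapsto\bar X$ as the projection of a product onto one
factor. The preimage of a residual set under such a projection is residual.
\end{proof}

\begin{theorem}\label{genH}
Let $F$ be an admissible function on a symplectic manifold $P$. For generic
$H\in C^\infty(P,\R)$, every solution of the Hamiltonian vector field $X_H$ that
conserves $F$ is an equilibrium, and the equilibria are isolated.
\end{theorem}

\begin{proof}
Since $X_{H+\Phi(u)}=X_H+\varphi(u)X_u$, Theorem~\ref{crit} applies with $Y=X_u$,
and $Yf=-du(X_f)$. So for generic $H$, and all $f\in\mathcal{F}$ and
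$u\in\mathcal{U}(P)$,
\[
du(\dot\gamma)\,du(X_f)=0
\]
along every solution $\gamma$ that conserves $f$. As $X_f\ne0$ wherever $df\neq0$,
Lemma~\ref{arc} and \eqref{test} again exclude non-equilibrium solutions conserving
$F$. The equilibria are the critical points of $H$, to which Lemma~\ref{isol}
applies.
\end{proof}

Potentials, which are the hardest case in \cite{SS07}, are handled in the same way.

\begin{theorem}\label{genV}
Let $F$ be an admissible function on a Riemannian manifold $Q$. For generic
$V\in C^\infty(Q,\R)$, every solution of the Euler--Lagrange equations of
$L=\frac12\|\dot q\|^2-V(q)$ that conserves $F$ is an equilibrium, and the
equilibria are isolated.
\end{theorem}

\begin{proof}
The equations $\nabla_{\dot q}\dot q=-\grad V$ define a vector field $X_V$ on
$P=TQ$, which depends continuously on $V$ for the weak topology. Let
$u\in\mathcal{U}(Q)$, regarded also as a function on $TQ$, and let $Y$ be the vector
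field on $TQ$ whose flow is $(q,v)\mapsto(q,v-t\grad u(q))$. Then
\[
X_{V+\Phi(u)}=X_V+\varphi(u)Y .
\]
For $f\in\mathcal{F}$ define $\dot f:TQ\to\R$ by $\dot f(q,v)=df(v)$. We have
$X_Vu=du(v)$ and $Y\dot f=-du(\grad f)$. A solution that conserves $f$ also
conserves $\dot f$, with value $0$. Applying Theorem~\ref{crit} to the pairs
$(\dot f,u)$, we find that for generic $V$, and all $f$ and $u$,
\begin{equation}\label{pot}
du(\dot q)\,du(\grad f)=0
\end{equation}
along every solution $q(t)$ that conserves $f$. By Lemma~\ref{arc} and
\eqref{test}, with $M=Q$, any solution $q(t)$ that conserves $F$ is constant. The
equilibria are the points $(q,0)$ with $dV(q)=0$, to which Lemma~\ref{isol}
applies.
\end{proof}

This completes the proof of the genericity theorems of \cite{SS07}. That paper asks
for a version of Theorem~\ref{genV} with symmetry, and explains that an approach by
reduction is obstructed by the dependence of the reduced system on the momentum.
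The proof above needs no reduction of the phase space, so this difficulty does not
arise.

\begin{theorem}\label{genVsym}
Let $G$ act freely and properly by isometries on $Q$, and let $F:Q\to\R$ be
$G$-admissible. For generic $G$-invariant $V$, every solution $q(t)$ that conserves
$F$ stays in one $G$-orbit. If $G$ is abelian, it is a relative equilibrium.
\end{theorem}

\begin{proof}
Choose $\mathcal{F}$ and $\mathcal{U}$ on $M=Q/G$, and regard their elements as
invariant functions on $Q$. Then $V+\Phi(u)$ is invariant, and the previous proof
gives \eqref{pot} for generic invariant $V$. Suppose that $q(t)$ conserves $F$ and
has a nonconstant projection to $M$, and take the subarc and the function $f$ of
Lemma~\ref{arc}. The projections $v,w$ of $\dot q$ and $\grad f$ to $TM$ are
nonzero, the latter because $df(w)=\|\grad f\|^2$. So \eqref{pot} contradicts
\eqref{test}.

Thus $q(t)$ stays in one orbit, and $\dot q=\xi(t)_Q(q)$, where $\xi(t)$ lies in the
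Lie algebra and $\xi_Q$ denotes the infinitesimal generator. By Noether's theorem,
$\langle\xi(t)_Q,\eta_Q\rangle$ is constant along $q(t)$ for each $\eta$. If $G$ is
abelian, the inner product $(\xi,\eta)\mapsto\langle\xi_Q,\eta_Q\rangle$ is the same
at all points of the orbit. Hence $\xi$ is constant and $q(t)=\exp(t\xi)\,q(0)$.
\end{proof}

\begin{remark}
The last assertion fails for $G=SO(3)$, because of the free rigid body (compare
\cite{HLM05}). Give $Q=SO(3)\times S^1$ the product of an asymmetric rigid body
metric and $d\theta^2$, and let $F=\cos\theta$. Every invariant potential
$V(\theta)$ has a critical point $\theta_0$, and every free rigid body motion with
$\theta=\theta_0$ is a solution that conserves $F$.
\end{remark}

For the planar $N$-body problem, let $Q$ be the space of collision-free
configurations with centre of mass at the origin, with the kinetic energy metric.
Then $SO(2)$ acts freely by isometries, and $\grad I=2q$ never vanishes. In this
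case finitely many parameters are enough.

\begin{corollary}\label{nbody}
In the planar $N$-body problem with any given masses, every constant-inertia
solution is a relative equilibrium
\begin{enumerate}
\item for generic $SO(2)$-invariant potentials $V$;
\item for $V=\sum_{i<j}\sum_{k=1}^{4N-3}\beta_{ijk}\,r_{ij}^{-k}$, for almost every
choice of the coefficients $\beta_{ijk}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is a case of Theorem~\ref{genVsym}. For (2), fix $i<j$, put $u=1/r_{ij}$,
and define $Y$ as in the proof of Theorem~\ref{genV}. By homogeneity,
$Y\dot I=-2\,du(q)=2u\ne0$. Since $\dim TQ=4N-4$, Corollary~\ref{ae} shows that,
whatever the other coefficients, $X_Vu$ vanishes on $Z(X_V\dot I,X_V)$ for almost
every $(\beta_{ijk})_k$. The set of all $\beta$ for which this fails is the
projection of a locally closed set, hence $\sigma$-compact, and so it is null by
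Fubini's theorem. Therefore, for almost every $\beta$, a constant-inertia solution
keeps every $r_{ij}$ constant. It then rotates rigidly, and conservation of angular
momentum makes the rotation uniform.
\end{proof}

\section{Conclusion}

The genericity theorems of Schmah and Stoica have a common cause. If a perturbation
acts in a single direction, transverse to the level sets of a function, then
conserving that function dictates the size of the perturbation. A conserving
solution thus determines the perturbing polynomial, and there are too few initial
conditions to account for all polynomials. Vector fields, Hamiltonians and
potentials differ only in the direction used: a gradient, a Hamiltonian vector
field, or a force.

The method does not decide Saari's original conjecture, since the Newtonian
potential could lie in the exceptional set of Corollary~\ref{nbody}. Nor does it
cover the smaller families proposed in \cite{SS07}, in which only the masses vary
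or all pairs of bodies obey the same force law. In those families the interaction
of one pair cannot be perturbed on its own.

\end{document}
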